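# Barter and Brokers: The Complexity of Graphical Economies with Resale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrade, Frongillo, Gorokhovsky, and Srinivasan (AFGS) model intermediation by letting the agents of a graphical economy resell goods on credit. They leave open when equilibria can be computed in polynomial time, and how an agent's position determines its rent. We find a sharp boundary for linear utilities. Suppose that no agent wants a good it owns. With two goods, there is an equilibrium made of bilateral swaps, and the utilities in such equilibria are unique at each price level. We compute a $(1+\epsilon)$-approximate equilibrium on any network in time polynomial in the input length $L$ and $\log(1/\epsilon)$. With three goods, it is PPAD-hard to approximate an equilibrium within a factor $2^{L^{1-\delta}}$, even if nothing is resold twice. The same hardness holds with two goods once agents may want what they own.

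## 1 Introduction

In the graphical economies of Kakade, Kearns, and Ortiz (KKO) [17], agents post local prices and buy from their neighbors. With linear utilities, equilibria can be computed in polynomial time by a reduction to the Arrow–Debreu model [15, 17]. Goods move only one hop, however, so the model has no middlemen. AFGS [1] add them by giving each agent a line of credit with which to buy goods for resale.

AFGS give an auction algorithm under substitutability conditions. Its running time depends on the largest price, which can be exponential, and they ask which instances can be solved in polynomial time. They also ask how the rent of an intermediary relates to graph parameters such as centrality.

We show that both answers turn on the *double coincidence of wants* [16]. Consider two goods, where the owners of each want the other. Every purchase can then be paid for in kind, however long the chains of brokers are (§3). This reduces equilibrium to a single-commodity flow problem, which gives existence and uniqueness (§4), a polynomial-time algorithm (§5), and a cut condition that decides whether anyone earns a rent (§7.1).

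A third good destroys this structure. Equilibria become PPAD-hard to approximate even within exponential factors, and so do the rents (§6). The same happens with two goods if owners may want their own good, so both hypotheses of the algorithm are needed.

### 1.1 Related Work

Without resale, our two-good model is the cash-and-wheat economy of Kakade et al. [18]. Wu and Zhang [19] decompose equilibria on undirected networks into blocks with reciprocal prices. We extend this reciprocity to brokers, whose rents create income effects. Our comparison argument is a form of diagonal dominance [2], and the damping we use is Browder's [4]. High precision relies on a recent algorithm for $\ell_\infty$ contractions [10].

Market equilibrium is PPAD-hard for piecewise-linear utilities [5], for linear utilities with piecewise-linear production [12], and under social influence with four goods [6]. For Fisher markets, hardness is known for clearing errors below $1/3$ [13]. Like [13], we reduce from Pure-Circuit [8] using inverters. Ours are driven by credit and amplify by arbitrary factors, which is why they tolerate exponential errors. Taxes, which resemble fixed markups, are studied in [7]. Strategic price setting on networks is a different model [3, 14].

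## 2 Setting and Background

There are $m$ agents and $\ell$ goods. We write $i\simeq j$ if $i=j$ or the two agents are adjacent in an undirected graph. Agent $i$ has an endowment $e^i\in\mathbb R^\ell_+$, a nonzero linear utility $u^i\in\mathbb R^\ell_+$, and a credit line $b_i\ge0$. It *wants* good $k$ if $u^i_k>0$, and it is an *owner* if $e^i\ne0$. The input is rational and has length $L$. Logarithms are base 2.

Agent $i$ posts positive prices $p^i$. From each $j\simeq i$ it buys a bundle $x^{ij}$ to consume and a bundle $y^{ij}$ to resell. Its cheapest prices, markup, rent, and wealth are
$$c^i_k=\min_{j\simeq i}p^j_k,\qquad \rho_i=\max_k\frac{p^i_k}{c^i_k},\qquad r_i=\sum_j(p^i-p^j)\cdot y^{ij},\qquad w_i=p^i\cdot e^i+r_i .$$
We exclude self-dealing by requiring $y^{ii}=0$ and $x^{ii}\le e^i$. In an exact equilibrium, self-dealing occurs only at zero margin and can be removed.

**Definition 1.** For $C\ge1$, a triple $(p,x,y)$ is a *$C$-equilibrium* if the following hold for all $i$ and $k$.

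1. *Clearing.* Sales $\sum_j(x^{ji}_k+y^{ji}_k)$ lie between $1/C$ and $1$ times the supply $e^i_k+\sum_jy^{ij}_k$.
2. *Arbitrage.* If $y^{ij}_k>0$, then $p^i_k/p^j_k\ge\max\{1,\rho_i/C\}$. The credit used, $\sum_jp^j\cdot y^{ij}$, is at most $b_i$. It is at least $b_i/C$ if $\rho_i>C$.
3. *Rationality.* If $x^{ij}_k>0$, then $u^i_k/p^j_k\ge\frac1C\max_{k'}u^i_{k'}/c^i_{k'}$.
4. *Budget.* $w_i/C\le\sum_jp^j\cdot x^{ij}\le w_i$.

It is *normalized* if $1/C\le\sum_iw_i\le C$.

For $C=1$ this is the AFGS equilibrium with credit bound resale and positive prices, which we simply call an *equilibrium*. The AFGS approximation is also multiplicative, but it bounds resale only from above. We also require large markups to be exploited.

Some normalization is needed, since otherwise prices could be deflated until no credit line binds. Ours measures credit as a fraction of total wealth.

As in [1], a *trade path* is a path whose interior agents have positive credit.

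**Assumption 1 (Access).** There is an owner, and every owner has a trade path to an owner of a good that it wants.

**Assumption 2 (Specialization).** No agent wants a good that it owns.

## 3 The Double Coincidence of Wants

In §§3–5 there are two goods and both assumptions hold. Each agent is then a *farmer* (owns good 1, wants good 2), a *customer* (the reverse), or a *broker* (owns nothing, has any utility). Any of them may have credit. The broker and chain examples of [1] are of this form. Write $\bar k$ for the good other than $k$.

**Proposition 1.** *In any equilibrium, if $i$ buys good $k$ from $j$, then $i$ is a cheapest source of $\bar k$ for $j$.*

*Proof.* For an agent that sells something, let $\Phi_i=\min\{p^i_kc^i_{\bar k}: i\text{ sells }k\}$. If $i$ buys $k$ from $j$, then $i$ also sells something, and
$$\Phi_j\le p^j_kc^j_{\bar k}\le c^i_kp^i_{\bar k}\le\Phi_i .$$
The last step is an equality if $i$ sells only $\bar k$. If $i$ both buys and sells $k$, then it resells $k$ by Assumption 2. In that case $p^i_k/c^i_k\ge p^i_{\bar k}/c^i_{\bar k}$, which gives the step. Payments form a circulation, so $\Phi$ cannot strictly decrease along any payment. Hence $c^j_{\bar k}=p^i_{\bar k}$. ∎

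This suggests looking for equilibria in which every purchase is paid for in kind.

**Definition 2.** A *barter equilibrium at price level* $\lambda>0$ is an equilibrium with two properties. First, $p^i_1c^i_2=p^i_2c^i_1=\lambda^2$ for all $i$. Second, for all $i\ne j$, the good 1 that $j$ sells to $i$ has the same value as the good 2 that $i$ sells to $j$.

## 4 Existence of Barter Equilibria

### 4.1 The Barter System

Give each agent an *ask node* and a *bid node*, with *levels* $s_i^+$ and $s_i^-$, and set
$$p^i_1=\lambda2^{s_i^+},\qquad p^i_2=\lambda2^{-s_i^-},\qquad d_i=s_i^+-s_i^-,\qquad\sigma_i=s_i^++s_i^- .$$
A *tight flow* $(s,f)$ sends $f_{ji}\ge0$ from the ask node of $j$ to the bid node of each $i\simeq j$, subject to
$$s_i^-=\min_{j\simeq i}s_j^+,\qquad s_j^+=\max_{i\simeq j}s_i^-,\qquad f_{ji}>0\Rightarrow s_j^+=s_i^- .$$
Then $d_i\ge0$, and both goods have markup $\rho_i=2^{d_i}$. Agent $i$ gets more utility per unit of money from good 1 exactly when $\sigma_i<\theta_i:=\log(u^i_1/u^i_2)\in[-\infty,\infty]$. For $\rho=2^d\ge1$ and $\alpha\in[0,1]$, let
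$$\phi(d,\alpha)=\frac{\rho}{1+\rho}\bigl(1+\alpha(\rho-1)\bigr).$$
This function is strictly increasing in $d$ and nondecreasing in $\alpha$. Also $\phi(0,\alpha)=\frac12$ and $\phi(d,\alpha)+\phi(d,1-\alpha)=\rho$.

The *barter system* asks for a tight flow whose marginals are
$$\sum_jf_{ij}=S_i:=p^i_1e^i_1+g_i\,\phi(d_i,1-\alpha_i),\qquad\sum_jf_{ji}=D_i:=p^i_2e^i_2+g_i\,\phi(d_i,\alpha_i).\tag{1}$$
Here $g_i=b_i$. The number $\alpha_i\in[0,1]$ is the share of rent spent on good 1. It must be $1$ if $\sigma_i<\theta_i$ and $0$ if $\sigma_i>\theta_i$. The loop flow $f_{ii}$ absorbs unused credit.

**Lemma 1.** *Every solution of the barter system yields a barter equilibrium with the same prices, in which $f_{ji}$ is the value swapped for $j\ne i$. Every barter equilibrium arises from a solution in this way.*

### 4.2 Existence and Uniqueness

The system lacks gross substitutes, because raising a broker's ask can lower its demand at its bid. However, each marginal responds at least as strongly to its own level as to the agent's other level. This is enough for a maximum principle, which we apply to the nodes whose levels differ most between two solutions. The same dominance makes a smoothed system the fixed-point equation of a nonexpansive map, from which we obtain existence. Full proofs are in Appendix A.

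**Theorem 1.** *Every two-good economy satisfying Assumptions 1 and 2 has a barter equilibrium at each price level $\lambda>0$. All barter equilibria at level $\lambda$ give the same rents, the same utilities, and the same prices for owned goods.*

For example, place one broker with $u=(1,1)$ and credit $b$ between a farmer and a customer with unit endowments. By symmetry $\alpha=\frac12$, so when the broker earns a rent, (1) says that each owner's price is $b\rho/2$. If the broker's prices are 1, this price is also $1/\rho$, and so it equals $\sqrt{b/2}$, as found in [1].

## 5 Computing Equilibria

### 5.1 Preliminaries and Guarantees

We use the following recent result, due to OpenAI and presented by Fearnley [10, Theorem 4.1].

**Contraction theorem.** *Given query access to a $(1-\mu)$-contraction $g$ of $[0,1]^n$ in the $\ell_\infty$ norm, a point with $\|g(z)-z\|_\infty\le\delta$ can be found in time polynomial in $n$ and the bit lengths of $\mu$ and $\delta$.*

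**Theorem 2.** *For two-good economies satisfying Assumptions 1 and 2, a normalized $(1+\epsilon)$-equilibrium can be computed in time $\mathrm{poly}(L,\log(1/\epsilon))$. Without the contraction theorem, plain iteration achieves time $\mathrm{poly}(L,1/\epsilon)$.*

### 5.2 Overview of the Algorithm and Its Analysis

At a given price level, the algorithm has three parts.

1. Smooth each agent's use of credit and its choice between the goods.
2. Define a map $T$ on levels. It replaces the marginals in (1) by steep functions of their own level alone, and clears the resulting market. That market has no resale and is solved by maximum flows.
3. Find the fixed point of a slightly damped version of $T$. Delete negligible trades and rescale the rest to restore feasibility.

The map $T$ is nonexpansive in $\ell_\infty$, so damping makes it a contraction. It has a fixed point of polynomial norm, because a very high price would require more of the other good than the economy contains. An outer bisection on $\lambda$ meets the normalization. Appendix B gives the details.

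## 6 Hardness Beyond Barter

With three goods, the owners of one good can want a second good whose owners want the third. Trade along an edge can then run one way only.

Consider a broker with credit $\beta$ that buys from a seller with $e$ units and resells to a large market at price 1. If other buyers spend $I$ at that seller, and $I$ is well below $e$, then the seller's price is about $(I+\beta)/e$. The broker's rent is about $\beta e/(I+\beta)$. If $I$ is well above $e$, the rent is zero. The broker spends its rent at another seller, and so acts as an inverter.

Its output can be far larger than its input. Three such brokers in series therefore form a threshold gate whose high and low signals are as far apart as we like. Appendix C turns this into a reduction.

**Theorem 3.** *For every $\delta>0$, finding a normalized $2^{L^{1-\delta}}$-equilibrium is PPAD-hard in each of the following classes:*

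1. *three-good economies satisfying Assumptions 1 and 2;*
2. *two-good economies satisfying Assumption 1.*

*In the hard instances, every agent wants a single good, no two agents with credit are adjacent, and a normalized exact equilibrium exists. For each constant $C$, finding a normalized $C$-equilibrium is PPAD-hard with numerators and denominators that are polynomial in the number of agents.*

## 7 Discussion

### 7.1 Rents and Network Position

With two goods, rents come from bottlenecks. Let $E_k$ be the total amount of good $k$. Call a barter equilibrium *Walrasian* if nobody earns a rent and all owners exchange at the rate $E_2/E_1$. Total wealth is then $V=2\lambda\sqrt{E_1E_2}$. For a set $U$ of agents, let $\partial U$ be its neighbors outside $U$. We write $e_k(U)$ and $b(U)$ for sums over $U$.

**Corollary 1.** *Under the hypotheses of Theorem 1, the barter equilibria at level $\lambda$ are Walrasian if and only if every $U$ satisfies*
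$$V\left(\frac{e_1(U)}{E_1}-\frac{e_2(U\cup\partial U)}{E_2}\right)\le b(\partial U).$$

*Proof.* In a Walrasian solution, $S_i=\frac12(Ve^i_1/E_1+b_i)$ and $D_i=\frac12(Ve^i_2/E_2+b_i)$. By Hall's theorem, a flow with these marginals exists exactly when $S(U)\le D(U\cup\partial U)$ for all $U$, which is the stated condition. Conversely, such a flow solves (1) with all levels equal to $\frac12\log(E_2/E_1)$. Theorem 1 then applies. ∎

With three goods, no efficiently computable index of position can predict rents. Our reduction reads its solution from the rents alone, and tolerates errors in them (Appendix C.3).

**Corollary 2.** *In both classes of Theorem 3, it is PPAD-hard to output numbers that are within a factor $2^{L^{1-\delta}}$ of the rents in some normalized equilibrium.*

### 7.2 Scope of the Results

Theorem 1 gives uniqueness among barter equilibria, and other equilibria may exist. The exponential factor in Theorem 3 refers to Definition 1, in which every purchase is nearly optimal. We do not claim it for notions that let agents waste most of their wealth. Owners in the hard instances have no credit, so the existence theorem of [1] does not cover them, and we prove existence directly. We do not prove membership in PPAD.

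### 7.3 Future Directions

It would be interesting to know whether a natural local dynamic finds barter equilibria in polynomial time, and which patterns of wants on more goods remain tractable. Our arguments use that credit is measured in money, so the complexity of commodity bound resale is also open.

## A Full Proofs from §4

All norms are $\ell_\infty$ unless stated otherwise.

### A.1 Proof of Lemma 1

Given a solution, let each agent spend $Y_k$ on good $k$ for resale and $X_k$ for consumption. Dropping the agent's index, these amounts are
$$\begin{aligned}Y_1&=g\,\phi(d,1-\alpha)/\rho,&X_1&=p_2e_2+\alpha g(\rho-1),\\Y_2&=g\,\phi(d,\alpha)/\rho,&X_2&=p_1e_1+(1-\alpha)g(\rho-1).\end{aligned}\tag{2}$$
Direct expansion gives $Y_1+Y_2=g$ and
$$X_1+Y_1=D=p_2e_2+\rho Y_2,\qquad X_2+Y_2=S=p_1e_1+\rho Y_1 .\tag{3}$$
Agent $i$ divides its purchases of good 1 among its neighbors $j$ in proportion to $f_{ji}$, and those of good 2 in proportion to $f_{ij}$. By tightness, it buys only at cheapest prices. By (3), all markets clear. Credit and wealth are spent fully and optimally. A loop flow $f_{ii}>0$ forces $\rho_i=1$, so the resulting self-dealing can be removed.

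Conversely, in a barter equilibrium the price identities are the first two tightness conditions. Let $f_{ji}$ be the values swapped. These flows are tight because purchases are made at cheapest prices.

Let $g$ be the credit an agent uses, and $\alpha$ the share of its rent spent on good 1. If its rent is zero, choose any admissible $\alpha$. Then $X_1,X_2$ are as in (2). Clearing and payment in kind give (3), with $S$ and $D$ the marginals of $f$. Solving $X_1+Y_1=p_2e_2+\rho Y_2$ together with $Y_1+Y_2=g$ gives the rest of (2), and hence (1) with this $g$. If $g<b_i$, then $d_i=0$, and we put $f_{ii}=(b_i-g)/2$. ∎

### A.2 Uniqueness

For a set $U$ of nodes, $S(U)$ and $D(U)$ denote the total marginals of its ask nodes and of its bid nodes.

**Lemma 2.** *Let $(s,f)$ and $(s',f')$ be tight flows. Let $U$ be the set of nodes where $s'-s\ge\delta$, or the set where $s'-s>\delta$. Then*
$$S'(U)-D'(U)\le0\le S(U)-D(U).$$
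*If both inequalities are equalities, neither flow crosses the boundary of $U$.*

*Proof.* If $f'_{ji}>0$, then $s'^-_i=s'^+_j$ and $s_i^-\le s_j^+$. So the level of the bid node rises at least as much as that of the ask node, and no $f'$-flow leaves $U$. Symmetrically, no $f$-flow enters $U$. ∎

Take two solutions at level $\lambda$, and write $\Delta$ for the change from the first to the second. Call a broker *idle* if it earns no rent in either. Call a node *live* if its agent is not idle and its marginal is positive. The second condition excludes only the unused node of an owner without credit. It suffices to show that live nodes have equal levels. Indeed, these levels determine rents, the prices of owned goods, and the prices at which agents with wealth consume.

Suppose that $\delta=\max_{v\text{ live}}|\Delta s_v|>0$. Let $\chi_v$ be $1$ if $\Delta s_v\ge\delta$, $-1$ if $\Delta s_v\le-\delta$, and $0$ otherwise. Apply Lemma 2 to $\{\chi=1\}$ and, with the solutions exchanged, to $\{\chi=-1\}$. This gives
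$$\sum_i\bigl(\chi_i^+\Delta S_i-\chi_i^-\Delta D_i\bigr)\le0 .\tag{4}$$

We claim that every term is nonnegative. An idle broker has $S_i=D_i=b_i/2$ in both solutions, so its term is zero. For an owner without credit, the term is positive unless its live node has $\chi=0$.

Every other agent has $b_i>0$ and two live nodes. Note that $\Delta\sigma_i>0$ implies $\Delta\alpha_i\le0$. Up to exchanging the solutions, the nonzero cases for $(\chi_i^+,\chi_i^-)$ are as follows.

- $(1,0)$. Here $\Delta d_i>0$ and $\Delta\sigma_i>0$, so $\Delta S_i>0$.
- $(0,1)$. Here $\Delta d_i<0$ and $\Delta\sigma_i>0$, so $\Delta D_i<0$.
- $(1,-1)$. The term is the change in $S_i+D_i=p^i\cdot e^i+b_i\rho_i$, which is positive.
- $(1,1)$. Here $\Delta d_i=0$ and $\Delta\sigma_i>0$, so $\Delta S_i\ge0\ge\Delta D_i$. One inequality is strict if $i$ is an owner.

So every term of (4) vanishes, and both applications of Lemma 2 hold with equality. Consider the agents having a node with positive marginal and $\chi=1$. They are brokers, both of their nodes have $\chi=1$, and in both solutions they trade only with each other. They own nothing, so they consume nothing and earn no rent. They are therefore idle. The same holds for $\chi=-1$. No live node attains $\delta$, a contradiction. ∎

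### A.3 A Nonexpansive Map

Let $b_{\min}$ and $b_{\max}$ be the least and greatest positive credit lines, both taken to be 1 if there are none. Let $e_{\min}$ be the least positive endowment, and $E=E_1+E_2$.

Fix $0<\eta\le b_{\min}$ and $0<\tau\le1$ with $\eta2^{1/\tau}\ge b_{\max}$. The *smoothed system* is (1) with
$$g_i=\min\bigl\{\max(b_i,\eta),\ \eta2^{d_i/\tau}\bigr\},\qquad\alpha_i=\bigl(1+2^{(\sigma_i-\theta_i)/\tau}\bigr)^{-1}.$$
Replacing $d_i$ by $\max(d_i,0)$ in the credit terms makes $S_i$ and $D_i$ positive functions of $s\in\mathbb R^{2m}$.

Put $\kappa=6/\tau$ and define
$$\hat s_i^+=s_i^+-\tfrac1\kappa\log S_i(s),\qquad\hat s_i^-=s_i^-+\tfrac1\kappa\log D_i(s).$$
Consider the linear Fisher market in which good $j$ has supply $a_j=2^{-\kappa\hat s_j^+}$, and buyer $i$ has budget $B_i=2^{\kappa\hat s_i^-}$ and utility 1 for each good $j\simeq i$. It has an equilibrium [9], with prices $\pi_j$ and allocation $\xi_{ji}$. Set
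$$t_j^+=\tfrac1{2\kappa}\log\pi_j,\qquad t_i^-=\min_{j\simeq i}t_j^+,\qquad f_{ji}=\xi_{ji}\sqrt{\pi_j}.$$
Then $(t,f)$ is a tight flow with marginals
$$2^{\kappa(t_j^+-\hat s_j^+)}=S_j(s)\,2^{\kappa(t_j^+-s_j^+)},\qquad2^{\kappa(\hat s_i^--t_i^-)}=D_i(s)\,2^{\kappa(s_i^--t_i^-)} .\tag{5}$$
Write $t=\Psi(\hat s)=T(s)$. A fixed point of $T$ solves the smoothed system.

**Lemma 3.** *The map $\Psi$ is well defined, monotone, and commutes with adding a constant. The map $T$ is nonexpansive, and $\log S_i$ and $\log D_i$ are $\kappa$-Lipschitz.*

*Proof.* Suppose that $\hat s'\le\hat s+\delta$ coordinatewise. On $U=\{t'-t>\delta\}$, every ask marginal in (5) strictly increases and every bid marginal strictly decreases. By Lemma 2, $U$ is empty. This proves the claims about $\Psi$, and shows that $\Psi$ is nonexpansive.

View $\log S_i$ as a function of $(d_i,\sigma_i)$. Its partial derivatives $P_1,P_2$ lie in $[0,3/\tau]$ wherever they exist, for the following reasons.

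- The logarithm of the endowment term has partials $\frac12$ and $\frac12$.
- The slopes of $\log g_i$ and $\log\phi$ in $d_i$ lie in $[0,1/\tau]$ and $[0,\frac32]$.
- The slope of $\log\phi(d_i,1-\alpha_i)$ in $\sigma_i$ lies in $[0,1/\tau]$.

The logarithm of a sum has weighted averages of these slopes. In the coordinates $(s_i^+,s_i^-)$, the gradient of $\log S_i$ is $(P_1+P_2,\,P_2-P_1)$, whose $\ell_1$ norm is at most $\kappa$. The gradient of $\hat s_i^+$ has $\ell_1$ norm
$$1-(P_1+P_2)/\kappa+|P_2-P_1|/\kappa\le1 .$$
The same argument applies to $\log D_i$ as a function of $(d_i,-\sigma_i)$. ∎

### A.4 Existence

**Lemma 4.** *The map $T$ has a fixed point of norm at most $R$, for any $R\ge R(\lambda):=m+\log(2+2\lambda E/b_{\min}+E/e_{\min})$.*

*Proof.* Clip every coordinate of $T$ to $[-R,R]$. By Brouwer's theorem, the clipped map has a fixed point $s$. It satisfies $s_i^-\le s_j^+$ for all $i\simeq j$. Let $t=T(s)$. We show that no coordinate of $t$ exceeds $R$. The bound from below follows by exchanging the goods.

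Suppose that $U=\{t>R\}$ is nonempty. Flow joins only nodes with equal $t$, so (5) gives $S(U)<D(U)$, with the marginals evaluated at $s$. If an agent's bid node is in $U$, then so is its ask node. It then has $d_i=0$, and its two credit terms are equal. Hence $U$ contains the bid node of a customer.

Next, fix $z\in(-R,R)$. At each value of $s$ in $(z,R]$, the total of the $S_i$ is at most the total of the $D_i$. Weighting each level by $2^s$ gives
$$\sum_{s_i^+>z}S_i2^{s_i^+}\le\sum_{s_i^->z}D_i2^{s_i^-}.$$
The endowment terms on the right total at most $\lambda E_2$. Each credit term on the right is at most the same agent's credit term on the left, because $\phi(d,\alpha)\le\rho\,\phi(d,1-\alpha)$. So the remaining terms on the left total at most $\lambda E_2$. In particular,

- a farmer with $s_i^+>z$ satisfies $e^i_12^{2s_i^+}\le E_2$;
- an agent with $s_i^-\le z<s_i^+$ satisfies $\frac12g_i2^{s_i^+}\le\lambda E_2$.

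Follow a trade path from the customer at level $R$ to a farmer. Each agent's ask level is at least the previous agent's bid level. Stop at the first interior agent with $d_i\ge1$, or at the farmer if there is none. This agent has $s_i^+\ge R-m$, and if it is interior then $g_i=b_i\ge b_{\min}$. Taking $z=s_i^+-\frac12$ contradicts the choice of $R$. ∎

To finish Theorem 1, let $\eta\to0$ and $\tau\to0$ with $\tau\log(b_{\max}/\eta)\to0$. Levels and flows stay bounded, so a subsequence of smoothed solutions converges. The limit is a tight flow with admissible shares $\alpha_i$. It satisfies (1) with some $g_i\le b_i$, where $g_i=b_i$ whenever $d_i>0$. Adding $(b_i-g_i)/2$ to $f_{ii}$ gives a solution of the barter system. ∎

## B The Algorithm and Its Analysis

### B.1 Parameters

Assume $\epsilon\le1$, and let $\gamma$ be a sufficiently small constant multiple of $\epsilon/m$. Set
$$\lambda_1=\frac{2(2+1/b_{\min})^m}{e_{\min}},\qquad R=R(\lambda_1),\qquad\lambda_0=\frac{2^{-2R}}{4E},\qquad Q=\frac{m2^{4R}}\gamma,$$
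$$\eta=\frac{\min\{b_{\min},\ \lambda_0e_{\min}2^{-2R}\}}{Q^{m^2+m+2}},\qquad\tau=\frac{\gamma}{4R+\log(b_{\max}/(\gamma\eta))},\qquad\mu=\frac\gamma{\kappa R}.$$
Then $R$ and $\log(1/\eta)$ are polynomial in $L$ and $\log(1/\epsilon)$, while $\kappa$ and $1/\mu$ are polynomial in $L$ and $1/\epsilon$. Also $g_i=b_i$ whenever $b_i>0$ and $d_i\ge\gamma$.

Fix $\lambda\in[\lambda_0,\lambda_1]$. Let $s$ be the fixed point of the contraction $(1-\mu)T$, and let $s^*$ be given by Lemma 4. Since
$$\|s-s^*\|\le(1-\mu)\|s-s^*\|+\mu R,$$
we have $\|s-s^*\|\le R$. So $t=T(s)$ has $\|t\|\le2R$ and $\|t-s\|\le2\mu R$. By (5) and Lemma 3, the tight flow $(t,f)$ satisfies each equation of the smoothed system within a factor $2^{4\gamma}$. We use the levels $t$ as prices, so all markups are at most $2^{4R}$.

### B.2 Rounding

**Shares.** If $|\sigma_i-\theta_i|\ge\gamma$, round $\alpha_i$ to 0 or 1. It moves by at most $2^{-\gamma/\tau}\le\gamma2^{-4R}$, so $\phi$ changes by a factor $1+O(\gamma)$. Now a good gets a positive share only if it is within a factor $2^\gamma$ of the best.

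**Pruning.** There are at most $m^2+m$ numbers $g_i$ and $f_{ji}$. Hence for some $\vartheta=\eta Q^n$ with $0\le n\le m^2+m$, none of them lies in $(\vartheta,Q\vartheta]$. Set all those that are at most $\vartheta$ to zero.

Each side of an equation in (1) loses at most $m2^{4R}\vartheta=\gamma Q\vartheta$. Each surviving term, including each positive endowment term, is at least $Q\vartheta/2$. So every equation either loses all its terms or still holds within a factor $1+O(\gamma)$.

Now $g_i>0$ implies $b_i>0$ and $d_i>0$. Agents with $d_i\ge\gamma$ still have $g_i=b_i$. No loop flow survives, since $d_i=0$ now makes one of agent $i$'s marginals zero.

**Clearing.** Define plans by (2), divided among neighbors as in A.1. Budgets balance exactly, and each market clears within a factor $1+O(\gamma)$.

For each good, go through its sellers in increasing order of price. Scale all purchases from the current seller by a common factor, so that it sells exactly its supply. All resale is strictly profitable, so this supply was fixed at an earlier step. Every quantity changes by a factor $1+O(m\gamma)$. So do credit use, spending, and wealth, which are nonnegative combinations of quantities.

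Finally, divide all prices by a factor $1+O(m\gamma)$ to restore the credit limits. Divide all consumption by another such factor to restore the budget limits. The result is a $(1+\epsilon)$-equilibrium.

### B.3 The Price Level

Let $\Lambda(\lambda)=\sum_i\bigl(p^i\cdot e^i+g_i(\rho_i-1)\bigr)$, evaluated at $t$ before rounding. Pruning removes rents totalling at most $\gamma Q\vartheta$, which is less than $\gamma$ times the value of any owner's endowment. So the output has total wealth within a factor $1+O(m\gamma)$ of $\Lambda(\lambda)$.

At $\lambda_0$, all consumption is worth at most $\lambda_02^{2R}E=\frac14$. Hence $\Lambda(\lambda_0)<1$.

Along a trade path from a farmer $j$ to a customer $i$, tightness gives $\lambda^2\le p^j_1p^i_2\prod\rho$, with the product over interior agents. If $\Lambda(\lambda)\le1$, both prices are at most $1/e_{\min}$ and each of these markups is at most $2+1/b_{\min}$. This forces $\lambda<\lambda_1$. Hence $\Lambda(\lambda_1)>1$.

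The map $T$ is $(1/\kappa)$-Lipschitz in $\log\lambda$, so $s$ is $1/(\kappa\mu)$-Lipschitz in $\log\lambda$. Thus $\Lambda$ has a Lipschitz constant of polynomial bit length. Bisection finds $\lambda$ with $|\Lambda(\lambda)-1|\le\gamma$ in $\mathrm{poly}(L,\log(1/\epsilon))$ steps.

### B.4 Running Time

**Evaluating $T$.** We can evaluate $T$ to $N$ bits in time $\mathrm{poly}(L,\log(1/\epsilon),N)$. This is immediate for $s\mapsto\hat s$. For $\Psi$, round the $a_j$ and $B_i$ to floating-point numbers. Their exponents have polynomially many bits, and by Lemma 3 the rounding changes $\Psi$ negligibly.

Solve the rounded market exactly by the decomposition algorithm [11]. On a block of buyers $I$ and goods $J$, it tests a uniform price by a maximum flow with capacities $B_i\,a(J)$ and $a_j\,B(I)$. If the test fails, it splits the block along a minimum cut. With the Edmonds–Karp algorithm, this only adds, subtracts, and compares integer combinations of the products $B_ia_j$. The sign of such a combination is found in polynomial time by adding terms in decreasing order of exponent, until the partial sum dominates the rest.

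We thus obtain the exact order of the prices, including ties, and $t$ and $f$ to any accuracy. A monotone rounding of the final levels gives rational prices and preserves tightness.

**Plain iteration.** Iterating $(1-\mu)T$ from $0$ finds $s$ to $N$ bits in $O(\mu^{-1}(N+\log R))$ steps. Evaluation errors grow by a factor of at most $1/\mu$. This proves the $\mathrm{poly}(L,1/\epsilon)$ bound.

**High precision.** To apply the contraction theorem, we supply a contraction that can be evaluated exactly. Replace each of $\log S_i$, $\log D_i$, and $\Psi$ by its piecewise-linear interpolant on the Freudenthal triangulation of a fine grid. For the first two, use the coordinates $(d_i,\sigma_i)$ and $(d_i,-\sigma_i)$.

On each simplex, the partial derivatives of an interpolant are difference quotients along grid edges. They sum to the difference quotient along the all-ones direction. So the slope bounds in Lemma 3 are preserved, and the interpolant of $\Psi$ is monotone and commutes with adding constants. The resulting composition is nonexpansive.

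Rounding the grid values to polynomially many bits raises its Lipschitz constant by at most $\mu/2$. Multiply it by $1-\mu$ and clip to the cube $[-2R,2R]^{2m}$, which contains $s$. This gives an exactly computable $(1-\mu/2)$-contraction. With a mesh of polynomial bit length, its fixed point is within $2^{-N}$ of $s$. The contraction theorem completes the proof of Theorem 2. ∎

## C Full Proofs from §6

### C.1 The Construction

A Pure-Circuit instance consists of variables and gates, with each variable the output of exactly one gate. A solution assigns $0$, $1$, or $\bot$ to each variable, subject to two rules.

- NOR has two inputs and one output. The output is 1 if both inputs are 0, and is 0 if some input is 1.
- PURIFY has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

Finding a solution is PPAD-complete [8, Theorem 2.1].

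A *switch* has a threshold $h\in\{3,6\}$, which is 3 unless specified, and one or two input switches. Each variable is represented by a switch. The output of a NOR gate is a switch whose inputs are those of the gate. For a PURIFY gate, attach two switches with thresholds 3 and 6 to its input. Follow each by one more switch, and let these represent the outputs. If a switch $z$ is not an input of any switch, add a dummy switch whose inputs are $z$ and itself.

Each switch $z$ consists of three *sellers*, joined by *wires* $z_1\to z_2\to z_3$. There is also a wire $z'_3\to z_1$ for each input $z'$. Let $n$ be the number of wires, $\Gamma=2n\lceil C\rceil$, $K=\Gamma^c$ for a large absolute constant $c$, and $M=K^{10}$. Each seller $v$ has two parameters.

| Seller $v$ | Endowment $e_v$ | $\beta_v$ |
|---|---|---|
| $z_1$ | $K^h$ | $K^{h-1}$ |
| $z_2$ | $K^8$ | $K^{h-7}$ |
| $z_3$ | $K^9$ | $1$ |

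Each wire $u\to v$ is a broker with no endowment and credit $\beta_u/M$. We say that it *reads* $u$ and *feeds* $v$. Every seller has a reader. Owners have no credit.

The goods are $\mathbb Z_3$, and every owner of $g$ wants only $g-1$. The remaining data are as follows.

- Seller $z_a$ owns good $a$.
- For each $g$, *hubs* $W_g$ and $H_g$ own $M$ and $K^3$ units of $g$. The edges $H_gW_{g-1}$ and $W_gH_{g-1}$ form a six-cycle, in which each hub wants the good of its successor.
- Each seller of $g$ is adjacent to $W_{g-1}$.
- If $u$ owns $g$, the broker on $u\to v$ wants only $g+1$, which is the good of $v$. It is adjacent to $u$, $v$, and $H_{g+1}$.

Both assumptions hold. From now on, multiply all prices and credit lines by $M$. Credit lines become $\beta_u$, and total wealth is within a factor $C$ of $M$.

We write $X\lesssim Y$ if $X\le\Gamma^{O(1)}Y$, and $X\approx Y$ if both directions hold. The exponents are absolute constants that do not depend on $c$. We choose $c$ last, so that $K^{1/2}$ exceeds all these factors.

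### C.2 Prices and Rents

Fix a normalized $C$-equilibrium. For an owner $v$, let $p_v$ be its price for its own good. For a seller $v$, let $I_v$ be the total rent of the brokers that feed it.

**Lemma 5.** *Every seller has $p_v\approx(I_v+\beta_v)/e_v$. Each of its readers has rent $\lesssim\beta_v/p_v$. This rent is $\approx\beta_v/p_v$ if $p_v\le K^{-1/2}$, and is zero if $p_v\ge K^{1/2}$.*

*Proof.* Consider the broker $t$ on $u\to v$, where $u$ owns $g$. Its neighbors own only $g$ and $g+1$, and want only $g-1$ and $g$. By clearing, it must sell part of anything it buys for resale. So it resells only $g$, bought from $u$.

*Step 1: Hubs.* Let $Z'$ be the successor of a hub $Z$. At most $2e_{Z'}$ units of the good that $Z$ wants are available to it, where $e_{Z'}$ is the endowment of $Z'$. It pays at most $Cp_{Z'}$ per unit. Hence $w_Z\le2C^2w_{Z'}$. Going around the cycle, all hubs have wealth $\approx qM$ for some $q$. Thus $p_{W_g}\approx q$ and $p_{H_g}\approx qK^7$.

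*Step 2: The price level.* The possible buyers from $t$ are $v$ and $H_{g+1}$, and both are adjacent to $W_g$. So if $t$ resells anything, then $p^t_g\lesssim q$. Its rent is therefore $\lesssim qK^9$.

A seller is paid only by its feeders, out of their rents, and by its readers, at a price $\lesssim q$. By clearing, its wealth is also $\lesssim qK^9$. Total wealth is therefore $\approx qM$, so $q\approx1$.

Since $e_v\ge K^3$, every seller has $p_v\lesssim K^6$. This is far below $p_{H_g}$, so each broker consumes only from the seller it feeds.

*Step 3: Resale prices.* The hub $H_{g+1}$ spends $\gtrsim M$ on at most $2M$ units. So the cheapest price of $g$ in its neighborhood is $\gtrsim1$, and in particular $p^t_g\gtrsim1$.

*Step 4: Rents.* The broker buys at most $\beta_u/p_u$ units. If it buys any, then $p_u\le p^t_g\lesssim1$. This gives the upper bound on its rent, and shows that the rent is zero when $p_u\ge K^{1/2}$. If $p_u\le K^{-1/2}$, then $p^t_g/p_u>2C$. The broker then spends at least $\beta_u/C$ at $u$, and its rent is $\gtrsim\beta_u/p_u$.

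*Step 5: Sellers' prices.* The feeders of $v$ pay it between $I_v/C$ and $I_v$. Its readers pay at most $n\beta_v$. By clearing, $I_v\lesssim p_ve_v\lesssim I_v+\beta_v$. Finally, either $p_v>K^{-1/2}\ge\beta_v/e_v$, or a reader pays at least $\beta_v/C$. In both cases $p_ve_v\gtrsim\beta_v$. ∎

### C.3 Decoding

Fix a switch $z$, and let $I=I_{z_1}$. Let $r_1$ and $r_2$ be the rents on its two internal wires. Apply Lemma 5 to each seller in turn.

- We always have $r_1\lesssim K^h$. If $I\le K^{h-1}$, then $r_1\approx K^h$. If $I\ge K^{h+1}$, then $r_1=0$.
- Since $p_{z_2}\lesssim K^{-2}$, we have $r_2\approx K^{h+1}/(r_1+K^{h-7})$. In particular, $K\lesssim r_2\lesssim K^8$.
- Since $p_{z_3}\lesssim K^{-1}$, every reader of $z_3$ has rent $\approx K^9/r_2$.

Let $o_z$ be the rent of one reader of $z_3$, or any estimate of it within a factor $C$. Then $I\approx\sum o_{z'}$, summed over the inputs $z'$, and
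$$I\le K^{h-1}\Rightarrow o_z\approx K^8,\qquad I\ge K^{h+1}\Rightarrow o_z\approx K .$$
Assign $z$ the value 1 if $o_z\ge K^{7.5}$, the value 0 if $o_z\le K^{1.5}$, and $\bot$ otherwise.

If all inputs of $z$ are 0, then $I\le K^2$, so $z$ is 1. If some input is 1, then $I\ge K^7$, so $z$ is 0. Thus every switch obeys the NOR rule, and every PURIFY gate copies a pure input.

Now let $z$ be the input of a PURIFY gate. If $o_z\ge K^{4.5}$, the attached switch with threshold 3 has $I\ge K^4$ and takes the value 0. Otherwise, the attached switch with threshold 6 has $I\le K^5$ and takes the value 1. Either way, one output is pure. So the assignment is a solution.

The instance has length $L=O(n\log K)$. For constant $C$, all numerators and denominators are polynomial in $n$. For $C=2^{n^a}$ we have $L=O(n^{a+1})$. Choosing $a$ with $(a+1)(1-\delta)<a$ gives $C\ge2^{L^{1-\delta}}$ for large $n$. This proves hardness for the first class, and Corollary 2 for that class.

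### C.4 Two Goods without Specialization

Keep the switches, endowments $e_v$, and credit lines. Use the goods 0 and 1, with the following changes.

- Hubs $H_g$, $W_g$, and $D_g$ own $K^3$, $M$, and $K^{24}$ units of $g$. The first two want $g$, and $D_g$ wants $1-g$. They form the six-cycle $H_g\to W_g\to D_g\to H_{1-g}$.
- Each $z_1$ owns good 0, and each $z_2$ and $z_3$ owns good 1. A seller of $g$ wants $g$ and is adjacent to $D_g$.
- If $u$ owns $g$, the broker on $u\to v$ wants $1-g$. It is adjacent to $u$, $v$, and $H_g$.
- On each wire $z_2\to z_3$, the broker is adjacent to a *relay* instead of $z_3$. The relay owns one unit of good 0, wants good 1, and has no credit. It is also adjacent to $z_3$ and $W_1$.

We check Lemma 5 again. Step 1 is unchanged, and also gives $p_{D_g}\approx qK^{-14}$.

Every neighbor of a broker can buy the good it wants from a $W$ hub or a $D$ hub. So anything a broker resells has price $\lesssim q$. At most $3K^9$ units are available to a broker, so its rent is $\lesssim qK^9$. A relay sells only to its broker, and only for consumption, so the relay's wealth is $\approx$ that broker's rent. A seller can buy from itself only at a price $\lesssim q$. Hence all agents other than hubs have wealth $\lesssim qK^9$, and $q\approx1$. Step 3 is unchanged, with $H_g$ as the hub.

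Next we show that $p_u\gtrsim K^{-13}$ for every seller $u$. We may assume $p_u\le K^{-1/2}$. By Step 3, a reader of $u$ has markup $\gtrsim1/p_u$. So it spends at least $\beta_u/C\gtrsim K^{-4}$ on goods with markup $\gtrsim1/p_u$. These goods are resold at prices $\lesssim1$, so they cost $\lesssim p_u$ per unit. Hence $K^{-4}\lesssim p_uK^9$, as claimed.

Brokers do not resell at a loss, and never resell a relay's good. So all other offers to a seller are far above $p_{D_g}\approx K^{-14}$, and sellers buy only from their $D$ hub. A broker reading a seller $u$ of $g$ can therefore sell only to $H_g$ or to its relay, and both want $g$. It resells only $g$, and buys it from $u$ because $p_{H_g}\approx K^7$. It consumes only from $v$ or from its relay. Step 4 now applies to all brokers, and Step 5 to all sellers $z_1$ and $z_2$.

It follows that $I_{z_3}\lesssim K^8$. The relay pays $z_3$ at most its own wealth, so $p_{z_3}\lesssim K^{-1}$. The relay's other sources have prices $\gtrsim1$, so it buys only from $z_3$, spending $\approx I_{z_3}$. Step 5 therefore holds for $z_3$ too. The decoding in C.3 is unchanged.

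### C.5 Existence in the Hard Instances

The following argument covers both constructions. We define a continuous map on hub wealths $\omega\in[M/7,M/5]^6$ and rents $r\in[0,K^9]^n$. The wealths determine the hubs' prices. Let $q_g$ be the price of $W_g$.

For a seller $v$ of $g$ with $n_v$ readers, compute $I_v$ from $r$ and set
$$p_v=\operatorname{median}\{I_v/e_v,\ q_g,\ (I_v+n_v\beta_v)/e_v\}.$$
The feeders buy $I_v/p_v$ units, through the relay if there is one. The readers share the remainder equally. They post the price $\max\{q_g,p_v\}$ and resell to their $H$ hub. They use all their credit if $p_v<q_g$, and none if $p_v>q_g$. Their new rent is $\beta_v\max\{0,q_g/p_v-1\}$, which is at most $q_ge_v\le K^9$.

Each seller spends its income at its hub. Each hub spends the rest of its wealth at its successor. The clearing condition for a successor $Z'$ then says that $\omega_{Z'}-\omega_Z$ equals a continuous quantity of size $O(nK^9)$. Five of these conditions, together with total wealth $M$, determine new hub wealths $M/6+O(nK^9)$.

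Brouwer's theorem gives a fixed point. At this point all budgets balance and all other markets clear, so the sixth hub's market clears as well.

It remains to set the other prices and check optimality. A relay's price is its broker's rent. For the good it consumes, a broker posts its supplier's price. All remaining prices equal one prohibitively large number.

Every seller satisfies $K^{-12}\le p_v\le2K^6$. So its price is below those of the $H$ hubs and above those of the $D$ hubs. At the fixed point, the prices of $z_2$ and $z_3$ are below the corresponding $q_g$. So relays have positive prices and prefer $z_3$. All purchases are therefore made at cheapest prices, and all resale is optimal. This is a normalized equilibrium.

For $C\ge2$, we can drop negligible trades and margins, and scale the remaining trades down slightly. This leaves room to round to a rational $C$-equilibrium of polynomial length, so the search problem has solutions on these instances. This completes the proofs of Theorem 3 and Corollary 2. ∎
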